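\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{theointro}{Theorem}
\newtheorem*{corointro}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\ev}{\mathrm{even}}
\newcommand{\od}{\mathrm{odd}}

\title{The Hilali conjecture in small corank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55P62; Secondary 13D22, 13D40, 55M30}
\keywords{Elliptic space, Hilali conjecture, Sullivan model, big Cohen--Macaulay module}

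\begin{document}

\begin{abstract}
The corank $r$ of a rationally elliptic space is the difference between the ranks of its odd and of its even homotopy groups. We show that the total rank $N$ of the homotopy groups and the total Betti number $h$ of a non-trivial elliptic space satisfy $N<(30\ln h)^{r+1}$. Hence the Hilali conjecture $N\le h$ holds in every fixed corank, for all but finitely many values of $N$, with no assumption on the shape of the minimal model. The proof rests on a structure theorem, obtained with big Cohen--Macaulay modules: all the even rational homotopy is detected in the homology of $r+1$ connected covers.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A simply connected space $X$ is \emph{rationally elliptic} when the two numbers
$$N:=\dim \pi_*(X)\otimes\QQ \qquad\text{and}\qquad h:=\dim H^*(X;\QQ)$$
are finite. Lie groups, homogeneous spaces and biquotients are the classical examples. In 1990, M.~R.~Hilali \cite{Hilali} conjectured that every elliptic space satisfies
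$$N\le h\ .$$
The theory of Lusternik--Schnirelmann category gives $N\le 2(h-1)$, see Section~\ref{subsec:cat}, so only a factor of two is at stake.

\smallskip

The conjecture has been established mostly by restricting the shape of the minimal model. It holds for pure spaces \cite{Hilali}, for formal spaces (Hilali--Mamouni \cite{HM}), for hyperelliptic spaces (Fern\'andez de Bobadilla--Fres\'an--Mu\~noz--Murillo \cite{FFMM}) and for two-stage spaces (Amann \cite{Amann}). It has also been checked up to formal dimension $20$ by Cattalani--Milivojevi\'c \cite{CM}, after Nakamura--Yamaguchi \cite{NY}. The asymptotic behaviour of the ratio $N/h$ was studied by Amann \cite{Amann2}, in particular for two-stage spaces.

\smallskip

There is another natural way to sort elliptic spaces, which says nothing \emph{a priori} about the differential. The \emph{corank}
$$r:=\dim\pi_{\od}(X)\otimes\QQ-\dim\pi_{\ev}(X)\otimes\QQ$$
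is the opposite of the homotopy Euler characteristic. S.~Halperin \cite{Halperin} proved that it is non-negative and that spaces of corank zero are pure. Their even generators are then cocycles, and the products of these cocycles provide many cohomology classes. This mechanism breaks down in corank two: we give in Section~\ref{subsec:example} examples with arbitrarily many even generators, only two of which are seen in cohomology.

\smallskip

We show that the conclusion nevertheless survives. In any fixed corank, the homotopy is polylogarithmic in the cohomology.

\begin{theointro}[\ref{theo:main}]
Every rationally non-trivial elliptic space of corank $r$ satisfies
$$N<(30\ln h)^{r+1}\ .$$
\end{theointro}

\begin{corointro}[\ref{coro:Hilali}]
The Hilali conjecture holds for every elliptic space such that $N\ge\big(30(r+1)\big)^{2(r+1)}$. More generally, it holds whenever $N\ge2$ and $r+1\le \ln N/\ln(30\ln N)$.
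\end{corointro}

This falls short of the full conjecture. Spaces whose corank is large compared with $\ln N/\ln\ln N$ are reached only under an extra hypothesis (Corollary~\ref{coro:Hilali}--$(3)$), and in each corank finitely many values of $N$ are left untreated.

\smallskip

The main step is an extension of Halperin's theorem on even generators to all coranks. We write $X\langle m\rangle$ for the $m$-connected cover of $X$.

\begin{theointro}[\ref{theo:structure}]
Let $X$ be an elliptic space of corank $r$. There are odd integers $m_1\le\cdots\le m_r$ such that the Hurewicz map
$$\pi_{2l}(X\langle m\rangle)\otimes\QQ\longrightarrow H_{2l}(X\langle m\rangle;\QQ)$$
is injective whenever none of them lies strictly between $m$ and $2l$.
\end{theointro}

Its proof runs as follows. When the generators of the minimal model are added one at a time, all the odd ones but $r$ lower the Krull dimension of an associated commutative ring. Between two exceptional generators, the new relations are therefore parameters. The ring need not be Cohen--Macaulay, so they need not form a regular sequence. They do so on a big Cohen--Macaulay module of M.~Hochster \cite{Hochster}, and this is enough to kill the obstructions in the cover. This way of using big Cohen--Macaulay modules is modelled on the vanishing theorem for maps of Tor of Hochster--Huneke \cite{HH}.

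\smallskip

The cohomology of each cover is then estimated from both sides. The upper bound comes from the Gysin and Wang sequences and from the mapping theorem of F\'elix--Halperin \cite{FH}. The lower bound is an inequality of Golod--Shafarevich type, in the filtered form that goes back to Vinberg \cite{Vinberg}, arranged so that the generators of higher degree cancel against their own relations. Comparing the two bounds shows that each of the $r+1$ groups of even generators can exceed the previous ones only by a factor of order $\ln h$.

\smallskip

\noindent\textbf{Layout.} Section~1 collects the results that we quote. Section~2 proves the structure theorem and describes the examples of corank two. Section~3 bounds the cohomology of the covers, and Section~4 deduces the main inequality. The estimates on Hilbert series are proved in Appendix~\ref{app:Hilbert}.

\smallskip

\noindent\textbf{Prerequisites.} We refer to \cite{FHT} for rational homotopy theory and to \cite{BH} for commutative algebra.

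\smallskip

\noindent\textbf{Framework.} The ground field is $\QQ$. Spaces are simply connected and differentials have degree $+1$. The symbol $\Lambda^kV$ stands for the words of length $k$ in the free graded commutative algebra $\Lambda V$.

\section{Recollections}

\subsection{Elliptic minimal models}
Let $(\Lambda V,d)$ be a minimal Sullivan algebra with $V=V^{\ge2}$ finite dimensional. It is \emph{elliptic} when its cohomology is finite dimensional. We put
$$p:=\dim V^{\od},\qquad q:=\dim V^{\ev},\qquad N=p+q,\qquad r=p-q,\qquad h=\dim H(\Lambda V,d)\ .$$
For the minimal model of an elliptic space, these are the numbers $N$, $r$ and $h$ of the introduction. Let
$$\pi:\Lambda V\longrightarrow P:=\Lambda V^{\ev}$$
be the morphism of algebras which kills the odd generators. For $y\in V^{\od}$, we write $f_y:=\pi(dy)$. This is a homogeneous polynomial without constant or linear term. Let $I\subset P$ be the ideal generated by the $f_y$. Since $\pi$ kills every element of odd degree, it induces a morphism of dg algebras
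\begin{equation}\label{eq:pure}
(\Lambda V,d)\longrightarrow (P/I,0)\ .
\end{equation}

\begin{theo}[\cite{Halperin}, see {\cite[Section~32]{FHT}}]\label{theo:Halperin}
The algebra $(\Lambda V,d)$ is elliptic if and only if $P/I$ is finite dimensional.
\end{theo}

\subsection{Category}\label{subsec:cat}
We use the following properties of the rational Lusternik--Schnirelmann category.

\begin{theo}[\cite{FH}, see {\cite[Sections~29 and~32]{FHT}}]\label{theo:cat}\leavevmode
\begin{enumerate}
\item If $\cat(\Lambda V,d)\le c$, then every cocycle in $\Lambda^{>c}V$ is a coboundary.
\item If $(\Lambda V,d)\to(\Lambda W,d)$ is a surjective morphism of minimal Sullivan algebras, then $\cat(\Lambda W,d)\le\cat(\Lambda V,d)$.
\item If $(\Lambda V,d)$ is elliptic, then $q\le p\le\cat(\Lambda V,d)$.
\end{enumerate}
\end{theo}

An elliptic space has the rational homotopy type of a CW complex with one vertex and $h-1$ further cells \cite[Theorem~9.11]{FHT}. Attaching a cell raises the category by at most one. So $c:=\cat(\Lambda V,d)$ satisfies
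\begin{equation}\label{eq:cat}
N\le 2c\qquad\text{and}\qquad c\le h-1\ .
\end{equation}
In particular $h\ge2$ as soon as $V\neq0$.

\subsection{Big Cohen--Macaulay modules}
Let $(R,\mm)$ be a noetherian local ring. An $R$-module $M$, not necessarily finitely generated, is a \emph{big Cohen--Macaulay module} if $M\ne\mm M$ and if some system of parameters of $R$ is a regular sequence on $M$. It is \emph{balanced} if every system of parameters is a regular sequence on $M$.

\begin{theo}[\cite{Hochster}, see {\cite[Theorem~8.4.2 and Corollary~8.5.3]{BH}}]\label{theo:bigCM}\leavevmode
\begin{enumerate}
\item Every noetherian local ring containing a field has a big Cohen--Macaulay module.
\item The $\mm$-adic completion of a big Cohen--Macaulay module is a balanced big Cohen--Macaulay module.
\end{enumerate}
\end{theo}

\section{Even generators in connected covers}

From now on, we fix an elliptic minimal Sullivan algebra $(\Lambda V,d)$ with $V\ne0$.

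\subsection{Idle generators}
Choose a homogeneous basis $v_1,\ldots,v_N$ of $V$, ordered by non-decreasing degree. Since $d$ is decomposable and $V=V^{\ge2}$, the element $dv_i$ involves only generators of degree less than $|v_i|$. For $0\le i\le N$, we thus have minimal Sullivan algebras
$$A_i:=\Lambda(v_1,\ldots,v_i)\qquad\text{and}\qquad B_i:=\Lambda V/(v_1,\ldots,v_i)\cong\Lambda(v_{i+1},\ldots,v_N)\ .$$
We call the $B_i$ the \emph{covers}. When $(\Lambda V,d)$ is the minimal model of $X$ and $i=\dim V^{\le m}$, the algebra $B_i$ is the minimal model of $X\langle m\rangle$.

Let $P_i$ be the polynomial ring on the even generators of $A_i$. Let $I_i\subset P_i$ be the ideal generated by the $f_y$, for $y$ an odd generator of $A_i$. We consider the Krull dimension
$$\delta_i:=\dim P_i/I_i\ .$$
If $v_i$ is even, then $P_i/I_i=(P_{i-1}/I_{i-1})[v_i]$, and so $\delta_i=\delta_{i-1}+1$. If $v_i$ is odd, then $P_i/I_i$ is the quotient of $P_{i-1}/I_{i-1}$ by one homogeneous element of positive degree, and so $\delta_i$ is equal to $\delta_{i-1}-1$ or to $\delta_{i-1}$.

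\begin{defi}
An odd generator $v_i$, or its index $i$, is \emph{idle} if $\delta_i=\delta_{i-1}$.
\end{defi}

\begin{lemm}\label{lemm:idle}
There are exactly $r$ idle generators. Every cover $B_i$ is elliptic.
\end{lemm}

\begin{proof}
We have $\delta_0=0$, and $\delta_N=0$ by Theorem~\ref{theo:Halperin}. The sequence $\delta_i$ goes up $q$ times, so it goes down $q$ times, and $p-q$ odd generators are idle.

The ideal $I_i$ is contained in the ideal generated by the variables of $P_i$. So the ring that Theorem~\ref{theo:Halperin} associates to $B_i$ is the quotient of $P/I$ by these variables, which is finite dimensional.
\end{proof}

\subsection{Structure theorem}

\begin{theo}\label{theo:structure}\leavevmode
\begin{enumerate}
\item Let $0\le a<i\le N$. Suppose that $v_i$ is even and that no index strictly between $a$ and $i$ is idle. Then $B_a$ contains a homogeneous cocycle of the form $v_i-b$, where every monomial of $b$ contains at least two odd generators.
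\item Suppose that $(\Lambda V,d)$ is the minimal model of $X$, and let $m_1\le\cdots\le m_r$ be the degrees of the idle generators. If none of them lies strictly between $m$ and $2l$, then the rational Hurewicz map of $X\langle m\rangle$ is injective in degree $2l$.
\end{enumerate}
\end{theo}

Point $(2)$ follows from Point $(1)$, applied to $a=\dim V^{\le m}$. Indeed, the rational Hurewicz map is dual to the map which sends a cohomology class to its linear part, and $v_i-b$ has linear part $v_i$.

\subsection{Proof of Theorem~\ref{theo:structure}--$(1)$}

\begin{proof}
Denote by $x_1,\ldots,x_n$ the even elements and by $y_1,\ldots,y_e$ the odd elements among $v_{a+1},\ldots,v_{i-1}$. None of the $y_k$ is idle, so
\begin{equation}\label{eq:dimension}
\delta_{i-1}=\delta_a+n-e\ .
\end{equation}

\smallskip\noindent\emph{Step 1. A system of parameters.}
Choose a minimal prime $\pp$ of $I_a$ such that $D:=P_a/\pp$ has dimension $\delta_a$. It is homogeneous, so $D$ is a graded ring concentrated in even degrees, with $D^0=\QQ$. We write $\mm:=D^{>0}$. As in \eqref{eq:pure}, there is a morphism of dg algebras $A_a\to(D,0)$. We put
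$$S:=D[x_1,\ldots,x_n]\qquad\text{and}\qquad C:=D\otimes_{A_a}A_{i-1}=S\otimes\Lambda(y_1,\ldots,y_e)\ .$$
The differential of $C$ is the $D$-linear derivation
\begin{equation}\label{eq:d}
d=\sum_k (dx_k)\frac{\partial}{\partial x_k}+\sum_k(dy_k)\frac{\partial}{\partial y_k}\ .
\end{equation}
Call \emph{length} the word length in the $y_k$. Since $S$ is evenly graded, the differential decomposes as $d=d_{-1}+d_1+d_3+\cdots$, where $d_j$ changes the length by $j$. The first term is the Koszul differential
$$d_{-1}=\sum_k \bar f_k\frac{\partial}{\partial y_k}\ ,$$
where $\bar f_k$ is the image of $f_{y_k}$ in $S$.

The ring $S/(\bar f_1,\ldots,\bar f_e)$ is a quotient of $P_{i-1}/I_{i-1}$. By \eqref{eq:dimension}, its dimension is at most $\dim S-e$. Let $\nn:=S^{>0}$. The $\bar f_k$ lie in $\nn$ and $\dim S_\nn=\dim S$. Therefore $\bar f_1,\ldots,\bar f_e$ is part of a system of parameters of $S_\nn$.

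\smallskip\noindent\emph{Step 2. A change of coefficients.}
Let $M$ be a big Cohen--Macaulay module over $D_\mm$, and let $M[x]:=M\otimes_DS$. The variables $x_1,\ldots,x_n$, followed by an $M$-regular system of parameters of $D_\mm$, form a regular sequence on $M[x]_\nn$. Moreover $M[x]/\nn M[x]=M/\mm M$ is not zero. So $M[x]_\nn$ is a big Cohen--Macaulay module over $S_\nn$. By Theorem~\ref{theo:bigCM}--$(2)$, its completion
$$\widehat M:=\varprojlim_k\ M[x]/\nn^kM[x]$$
is balanced. In particular, the sequence $\bar f_1,\ldots,\bar f_e$ is regular on $\widehat M$.

The operators $\partial/\partial x_k$ on $M[x]$ lower the $\nn$-adic order by at most one. Formula \eqref{eq:d} then shows that the differential of $M\otimes_DC$ extends by continuity to a square-zero operator $d=d_{-1}+d_1+\cdots$ on
$$\widehat C:=\widehat M\otimes\Lambda(y_1,\ldots,y_e)\ .$$
The complex $(\widehat C,d_{-1})$ is the Koszul complex of a regular sequence, so it is exact in positive length.

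We claim that every cocycle $z\in\widehat C$ whose components have odd length is of the form $du$, where the components of $u$ have even length at least $2$. Let $z_k$ be the non-zero component of smallest length $k\ge1$. The component of length $k-1$ of the equation $dz=0$ reads $d_{-1}z_k=0$. So $z_k=d_{-1}u_{k+1}$, for some $u_{k+1}$ of length $k+1$. The cocycle $z-du_{k+1}$ has components of odd length at least $k+2$. Lengths are bounded by $e$, so the claim follows by iteration.

\smallskip\noindent\emph{Step 3. Back to the cover.}
The dg algebra $\overline C:=\QQ\otimes_DC$ is the subalgebra $\Lambda(v_{a+1},\ldots,v_{i-1})$ of $B_a$. Pick $\mu\in M\smallsetminus\mm M$ and a linear form on $M/\mm M$ with value $1$ on $\mu$. This gives $D$-linear maps $D\to M\to\QQ$ whose composite is the augmentation. They induce maps
$$C\longrightarrow\widehat C\longrightarrow\QQ[[x_1,\ldots,x_n]]\otimes\Lambda(y_1,\ldots,y_e)=\prod_{j\ge0}\overline C^{\,j}\ ,$$
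which commute with the differentials and preserve the length. Their composite is the projection $C\to\overline C$ followed by the inclusion.

The element $dv_i$ is a cocycle of odd degree in $A_{i-1}$. So the components of its image in $\widehat C$ have odd length, and Step~2 applies. The image of $dv_i$ in $\overline C$ is therefore the differential of an element of $\prod_j\overline C^{\,j}$ of length at least $2$. Let $b$ be the component of degree $|v_i|$ of this element. Then $v_i-b$ is a cocycle of $B_a$ of the required form.
\end{proof}

\subsection{Examples of corank two}\label{subsec:example}
The following family shows that one cannot do without the covers.

\begin{prop}
For every $n\ge1$, there is an elliptic space of corank $2$ whose even homotopy has rank $n+2$ and whose rational Hurewicz map has rank $2$ in even degrees.
\end{prop}

\begin{proof}
Take even generators $w,x_0,\ldots,x_n$, with $|w|=2$ and $|x_j|=4j+2$. Take odd generators $a,b,c_0,\ldots,c_n$, with $|a|=3$, $|b|=4n+3$ and $|c_j|=8j+3$. Write $x(z):=\sum_j x_jz^j$ and $c(z):=\sum_j c_jz^{2j}$. On the free algebra $F$ on these generators, consider the differential which vanishes on the even ones and which satisfies
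$$da=w^2,\qquad db=wx_n,\qquad dc(z)=x(z)x(-z)\ .$$
The polynomial $g(z):=z^{n+1}x(-z)+(-z)^{n+1}x(z)$ is even in $z$, of degree at most $2n$. So the formulas
$$\theta w=\theta x_0=\theta a=0,\qquad \theta x_j=wx_{j-1}\ \ (j\ge1),\qquad\theta b=x_{n-1}a,\qquad\theta c(z)=-b\,g(z)$$
define a derivation of degree $-2$. From $\theta x(z)=w\big(zx(z)-x_nz^{n+1}\big)$ we get $\theta\big(x(z)x(-z)\big)=-wx_n\,g(z)$. It follows that $\theta$ commutes with $d$.

Hence $\Lambda(y)\otimes F$, with $|y|=3$ and with differential $d+y\theta$, is a minimal Sullivan algebra. It has $q=n+2$ and $p=n+4$. Its ideal $I$ is generated by $w^2$, $wx_n$ and the coefficients of $x(z)x(-z)$. These have no common zero but the origin, so the algebra is elliptic.

The generators $w$ and $x_0$ are cocycles. Suppose that $\alpha+y\beta$ is a cocycle with linear part $x_j$, where $j\ge1$ and $\alpha,\beta\in F$. Then $\theta\alpha=d\beta$, which gives $\theta(\pi\alpha)\in I$. The derivation $\theta$ raises the word length of polynomials by one, and $I$ is generated by quadratic forms. So $wx_{j-1}$ is a linear combination of these quadratic forms, which is false.
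\end{proof}

\begin{remark}
The algebra $F$ has only one more odd generator than even ones. By the recent proof of Halperin's conjecture by G.~Ma \cite{Ma}, a graded artinian complete intersection has no non-zero derivation of negative degree. Here, one extra relation allows a derivation which moves all the variables but two. We do not use Ma's theorem.
\end{remark}

\section{Cohomology of the covers}

\subsection{Upper bound}

\begin{prop}\label{prop:upper}
For $0\le a\le N$, we have $\dim H(B_a)\le h^{3a+1}$.
\end{prop}

\begin{proof}
Since $B_0=\Lambda V$, it is enough to show that $\dim H(B_i)\le h^3\dim H(B_{i-1})$. These dimensions are finite by Lemma~\ref{lemm:idle}. The generator $v_i$ is a cocycle in $B_{i-1}$.

If $v_i$ is even, the short exact sequence
$$0\longrightarrow B_{i-1}\xrightarrow{\ v_i\ }B_{i-1}\longrightarrow B_i\longrightarrow0$$
gives $\dim H(B_i)\le2\dim H(B_{i-1})$, and $2\le h^3$.

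If $v_i$ is odd, we write $B_{i-1}=\Lambda(v_i)\otimes B_i$ and $B_i=\Lambda W$. The differential of $B_{i-1}$ has the form $d+v_i\theta$, where $\theta$ is a derivation of $B_i$ of negative even degree $1-|v_i|$ which commutes with $d$. The induced operator $\theta^*$ on $H(B_i)$ is the connecting map of the short exact sequence $0\to v_iB_i\to B_{i-1}\to B_i\to0$. Therefore
\begin{equation}\label{eq:Wang}
\dim H(B_{i-1})=2\dim\ker\theta^*\ .
\end{equation}

Let us bound the nilpotency order of $\theta^*$. By minimality, $\theta$ preserves each $\Lambda^{\ge k}W$. Its linear part $\theta_0:W\to W$ lowers the degree, so $\theta_0^N=0$. On $\Lambda^{\ge k}W/\Lambda^{>k}W$, the operator $\theta$ acts as the derivation which extends $\theta_0$. The Leibniz rule then gives $\theta^{kN}(\Lambda^{\ge k}W)\subset\Lambda^{>k}W$ for $k\ge1$. Put $c:=\cat(\Lambda V,d)$ and $\nu:=N(1+2+\cdots+c)$. As $\theta(1)=0$, we obtain
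$$\theta^\nu(B_i)\subset\Lambda^{>c}W\ .$$
By Theorem~\ref{theo:cat}--$(2)$, we have $\cat B_i\le c$, and so $(\theta^*)^\nu=0$ by Theorem~\ref{theo:cat}--$(1)$. Together with \eqref{eq:Wang}, this gives
$$\dim H(B_i)\le\nu\dim\ker\theta^*\le\nu\dim H(B_{i-1})\ .$$
Finally, $\nu\le c^2(c+1)\le h^3$ by \eqref{eq:cat}.
\end{proof}

\subsection{Lower bound}
Let $a_1<\cdots<a_r$ be the idle indices, and put $a_0:=0$ and $a_{r+1}:=N+1$.

\begin{defi}\label{defi:blocks}
For $0\le k\le r$, the \emph{$k$-th block} is the set of the even generators $v_i$ such that $a_k<i<a_{k+1}$. We denote its cardinality by $n_k$, and we denote by $\ell\le r+1$ the number of non-empty blocks. For $0\le k\le r+1$, we put $s_k:=n_0+\cdots+n_{k-1}$, so that $s_0=0$ and $s_{r+1}=q$.
\end{defi}

\begin{prop}\label{prop:lower}
For $0\le k\le r$, we have
$$\dim H(B_{a_k})\ge\Big(\frac32\Big)^{n_k}\Big(\frac34\Big)^{r+s_k}\ .$$
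\end{prop}

\begin{proof}
We may suppose that $n_k\ge1$. Let $B_{a_k}\to(P'/I',0)$ be the morphism \eqref{eq:pure} for the elliptic algebra $B_{a_k}$. The ring $P'$ has $q-s_k$ variables. The ideal $I'$ has finite colength, and it is generated by at most $p=(q-s_k)+(r+s_k)$ homogeneous decomposable polynomials.

By Theorem~\ref{theo:structure}--$(1)$, every element of the $k$-th block is the image in $P'/I'$ of a cocycle of $B_{a_k}$. So the image of the morphism of algebras $H(B_{a_k})\to P'/I'$ contains the subalgebra generated by this block. The block consists of the first $n_k$ variables of $P'$ in our ordering by degree. We conclude with Proposition~\ref{prop:subalgebra}, applied to $n=n_k$, $\rho=r+s_k$ and $\tau=\frac12$.
\end{proof}

\section{Homotopy versus cohomology}

\subsection{Main theorem}

\begin{theo}\label{theo:main}
Every rationally non-trivial elliptic space of corank $r$, with $\ell$ non-empty blocks, satisfies
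$$N+1\le(r+1)(20\ln h)^{\ell}\ .$$
In particular, $N<(30\ln h)^{r+1}$.
\end{theo}

\begin{proof}
Put $\lambda:=\ln h\ge\ln2$ and $u_k:=2s_k+r+1$, so that $u_0=r+1$ and $u_{r+1}=N+1$.

Let $0\le k\le r$. Among $v_1,\ldots,v_{a_k}$, there are $s_k$ even generators and $k$ idle ones. Since $\delta_{a_k}\ge0$, there are at most $s_k$ other odd generators. Hence $a_k\le2s_k+k\le u_k-1$. Propositions~\ref{prop:upper} and~\ref{prop:lower} now give
$$n_k\ln\tfrac32\ \le\ (3a_k+1)\lambda+(r+s_k)\ln\tfrac43\ \le\ \big(3\lambda+\ln\tfrac43\big)u_k\ .$$
As $\ln\frac32>\frac25$ and $\ln\frac43<\frac\lambda2$, we get $n_k\le9\lambda u_k$. As $1\le2\lambda$, this yields
$$u_{k+1}=u_k+2n_k\le20\lambda\,u_k\ .$$
When the $k$-th block is empty, we have $u_{k+1}=u_k$. This proves the first inequality. The second one follows from $\ell\le r+1$, from $20\lambda\ge1$ and from $r+1\le(3/2)^{r+1}$.
\end{proof}

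\subsection{The Hilali conjecture}

\begin{coro}\label{coro:Hilali}
An elliptic space with $N\ge2$ satisfies $N\le h$ under any one of the following conditions:
\begin{enumerate}
\item $N\ge\big(30(r+1)\big)^{2(r+1)}$;
\item $r+1\le\ln N/\ln(30\ln N)$;
\item $r+1\le N/(20\ln N)^{\ell}$.
\end{enumerate}
Moreover, among the elliptic spaces of a given corank, $N^k/h$ tends to $0$ uniformly as $N\to\infty$, for every $k$.
\end{coro}

\begin{proof}
Suppose that $h<N$. Theorem~\ref{theo:main} gives $N<(r+1)(20\ln N)^\ell$ and $N<(30\ln N)^{r+1}$, so that $(3)$ and $(2)$ both fail.

Condition $(1)$ implies Condition $(2)$. Indeed, put $z:=N^{1/(r+1)}$. Under $(1)$, we have $\sqrt z\ge30(r+1)$, and so
$$z\ge30(r+1)\sqrt z\ge30(r+1)\ln z=30\ln N\ .$$

The last assertion follows from the inequality $h>\exp\big(N^{1/(r+1)}/30\big)$.
\end{proof}

\appendix

\section{Estimates on Hilbert series}\label{app:Hilbert}

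In this appendix, polynomial rings are graded by positive integers and $t$ is a real number with $0<t<1$. The Hilbert series of a graded vector space $E$, evaluated at $t$, is denoted by $H_E(t)$. Lists of generators of an ideal may contain zero, to which any positive degree is assigned.

\begin{lemm}\label{lemm:HilbUpper}
Let $T=\QQ[z_1,\ldots,z_m]$, with $|z_j|=\alpha_j$. Let $J=(g_1,\ldots,g_p)$ be an ideal of finite colength, where $g_i$ is homogeneous of degree $\beta_i>0$. There is a subset $\Sigma\subset\{1,\ldots,p\}$ with $m$ elements such that
$$H_{T/J}(t)\le\frac{\prod_{i\in\Sigma}(1-t^{\beta_i})}{\prod_{j=1}^m(1-t^{\alpha_j})}\ .$$
\end{lemm}

\begin{proof}
Adjoining an $\alpha_j$-th root of each $z_j$ is a free extension of $T$. It multiplies both sides by $\prod_j(1-t^{\alpha_j})/(1-t)^m$. So we may suppose that all the variables have degree $1$.

Order the generators so that $\beta_1\le\cdots\le\beta_p$. The height of $(g_1,\ldots,g_i)$ goes from $0$ to $m$ by steps of at most one. Let $\Sigma=\{i_1<\cdots<i_m\}$ be the set of the indices where it increases.

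We construct a regular sequence $g'_1,\ldots,g'_m$ in $J$, with $|g'_k|=\beta_{i_k}$. Suppose that $g'_1,\ldots,g'_{k-1}$ have been chosen. An associated prime of the ideal that they generate has height $k-1<m$. So it misses some variable, and it misses some $g_i$ with $i\le i_k$. It therefore misses the product of $g_i$ with any power of this variable, and so it does not contain the component $J_{\beta_{i_k}}$. There are finitely many such primes and the field is infinite. We can thus choose $g'_k\in J_{\beta_{i_k}}$ outside all of them.

The ring $T/J$ is a quotient of $T/(g'_1,\ldots,g'_m)$, whose Hilbert series is the right-hand side.
\end{proof}

\begin{prop}\label{prop:subalgebra}
Let $P=\QQ[x_1,\ldots,x_n,z_1,\ldots,z_m]$, with $n\ge1$ and with $|x_i|\le|z_j|$ for all $i$ and $j$. Let $I$ be an ideal of finite colength generated by at most $n+m+\rho$ homogeneous polynomials without constant or linear term. Then the subalgebra $E$ of $P/I$ generated by $x_1,\ldots,x_n$ satisfies
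$$\dim E\ge(1+\tau)^n(1-\tau^2)^\rho\qquad\text{for all}\quad0<\tau<1\ .$$
\end{prop}

\begin{proof}
Write $I=(f_1,\ldots,f_p)$, with $p=n+m+\rho$. Put $\beta_i:=|f_i|$, $\alpha_j:=|z_j|$ and $\alpha:=\max_i|x_i|$. We give the \emph{weight} $\alpha$ to every $x_i$ and the weight $\alpha_j$ to $z_j$. Let $F^k\subset P$ be the ideal spanned by the monomials of weight at least $k$; so $F^k=P$ for $k\le0$. For any ideal $K$ of $P$, we consider the convergent series
$$\Phi(K):=(1-t)\sum_{k\ge0}\dim\big(P/(K+F^{k+1})\big)\,t^k\ .$$
We estimate $\Phi(I)$ from both sides.

If $f\in F^\beta$, multiplication by $f$ induces a surjection from $P/(K+F^{k+1-\beta})$ onto the kernel of
$$P/(K+F^{k+1})\longrightarrow P/(K+(f)+F^{k+1})\ .$$
Summing over $k$, we get $\Phi(K+(f))\ge(1-t^\beta)\,\Phi(K)$. The weight of a variable is at least its degree and at least $\alpha$. So $f_i$ belongs both to $F^{\beta_i}$ and to $F^{2\alpha}$. Since $\Phi(0)=(1-t^\alpha)^{-n}\prod_j(1-t^{\alpha_j})^{-1}$, every subset $\Sigma\subset\{1,\ldots,p\}$ with $m$ elements satisfies
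\begin{equation}\label{eq:PhiLower}
\Phi(I)\ \ge\ \frac{(1-t^{2\alpha})^{n+\rho}}{(1-t^\alpha)^n}\cdot\frac{\prod_{i\in\Sigma}(1-t^{\beta_i})}{\prod_{j}(1-t^{\alpha_j})}\ .
\end{equation}

Now let $T:=\QQ[z_1,\ldots,z_m]$, and let $J\subset T$ be the ideal generated by the $f_i|_{x=0}$. It has finite colength. Choose monomials in the $z_j$ which form a basis of $T/J$. By the graded Nakayama lemma, they generate $P/I$ as an $E$-module. Their weight is equal to their degree, so those of degree greater than $k$ lie in $F^{k+1}$. Therefore
$$\dim\big(P/(I+F^{k+1})\big)\le\dim E\cdot\dim\,(T/J)_{\le k}\ ,$$
which gives
\begin{equation}\label{eq:PhiUpper}
\Phi(I)\le\dim E\cdot H_{T/J}(t)\ .
\end{equation}

We take the subset $\Sigma$ provided by Lemma~\ref{lemm:HilbUpper} for $J$. Comparing \eqref{eq:PhiLower} and \eqref{eq:PhiUpper}, we obtain
$$\dim E\ge\frac{(1-t^{2\alpha})^{n+\rho}}{(1-t^\alpha)^n}\ .$$
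This is the required inequality, with $\tau=t^\alpha$.
\end{proof}

\end{document}
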